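# Block descents and Steingrímsson's statistics on ordered partitions of multisets and interval orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasraoui and Zeng proved Steingrímsson's conjecture that mak + bMaj and five related statistics have distribution $[k]!\,S_q(n,k)$ on ordered set partitions. We strengthen their theorem in three ways. We determine the joint distribution of mak + bMaj and the number of block descents. We extend this result and their $p,q$-formulas to multisets, obtaining Schur positive generating functions and six new formulas for $\Delta'_{e_{k-1}}e_n$ at $t=0$. Finally, for mak, we allow the alphabet to be any finite interval order. The main tool is an explicit diagonalization of a transfer operator.

## 1. Introduction

Write $[j]=(1-q^j)/(1-q)$ and $(z;q)_j=\prod_{i=0}^{j-1}(1-zq^i)$. The $q$-factorials and Gaussian coefficients are $[j]!$ and $\binom jb_q$. Put
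$$e_b[j]=e_b(1,q,\dots,q^{j-1})=q^{\binom b2}\binom jb_q,$$
where $e_b$ is the elementary symmetric polynomial.

### 1.1 The statistics

Let $\alpha=(\alpha_1,\dots,\alpha_m)$ consist of nonnegative integers with sum $n\ge k\ge1$. Let $\mathcal{OP}(\alpha,k)$ be the set of sequences $\pi=B_1/\cdots/B_k$ of nonempty subsets of $\{1,\dots,m\}$ in which each letter $a$ lies in exactly $\alpha_a$ blocks. For $\alpha=(1^n)$ this is the set $\mathcal{OP}_n^k$ of ordered set partitions.

The *opener* and *closer* of a block are its minimum and maximum. The *opener word* of $\pi$ is $(\min B_1,\dots,\min B_k)$. The *type* of $\pi$ is $(u,v)$, where $u_a$ blocks have opener $a$ and $v_a$ blocks have closer $a$.

A *block inversion* is a pair $i<j$ with $\min B_i>\max B_j$. If $j=i+1$, then $i$ is a *block descent*. Let bInv and bDes be the numbers of block inversions and block descents, and let bMaj be the sum of the block descents.

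Each of the following statistics counts the triples $(a,i,j)$ with $a\in B_i$ that satisfy the stated condition.

| statistic | condition |
|---|---|
| ros | $j>i$ and $\min B_j<a$ |
| los | $j<i$ and $\min B_j<a$ |
| rcb | $j>i$ and $\max B_j>a$ |
| lcs | $j<i$ and $\max B_j\le a$ |
| lob | $j<i$ and $\min B_j\ge a$ |
| mil | $j<i$ |

Set
$$\mathrm{mak}=\mathrm{ros}+\mathrm{lcs},\qquad \mathrm{mak}'=\mathrm{lob}+\mathrm{rcb},\qquad \mathrm{lsb}=\mathrm{los}-\mathrm{lcs},$$
$$\mathrm{cinvLSB}=\mathrm{lsb}-\mathrm{bInv}+k(k-1),\qquad \mathrm{cmajLSB}=\mathrm{lsb}-\mathrm{bMaj}+k(k-1).$$
On $\mathcal{OP}_n^k$ there are no ties, and these are exactly Steingrímsson's statistics [St].

### 1.2 The best previous results

**Set partitions.** Building on Wachs–White [WW] and Ishikawa–Kasraoui–Zeng [IKZ], Kasraoui and Zeng [KZ] proved that the triples
$$(\mathrm{mak}+\mathrm{bMaj},\ \mathrm{mak}'+\mathrm{bMaj},\ \mathrm{cmajLSB}),\qquad(\mathrm{mak}+\mathrm{bInv},\ \mathrm{mak}'+\mathrm{bInv},\ \mathrm{cinvLSB})\tag{1}$$
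are equidistributed on the ordered set partitions of each type. They also proved
$$\sum_{\pi\in\mathcal{OP}_n^k}p^{\mathrm{mak}+\mathrm{bMaj}}q^{\mathrm{cmajLSB}}=q^{\binom k2}[k]_{p,q}!\,S_{p,q}(n,k),\tag{2}$$
and the same formula with mak′. Here $[j]_{p,q}=(p^j-q^j)/(p-q)$ and $S_{p,q}(n,k)$ is the $p,q$-Stirling number of [WW]. So all six statistics in (1) have distribution $[k]!\,S_q(n,k)$, where $S_q=S_{q,1}$.

Steingrímsson's conjectures were motivated by the Zeng–Zhang identity [ZZ]
$$[k]!\,S_q(n,k)=\sum_{d=0}^{k-1}q^{kd}\binom{n-k+d}{d}_qA_q(n,k-d-1),\tag{3}$$
where $A_q(n,i)$ counts permutations with $i$ descents by major index. He showed that the simpler statistic mil + bMaj gives the right side. Remmel and Wilson [RW] later proved (3) bijectively.

**Block descents.** Partitions without block descents are words cut into decreasing runs. In this case the distribution of mak is given by the theorem that (des, mak) is Euler–Mahonian. That theorem is due to Foata and Zeilberger [FZ] for permutations, and to Han [Han] and Clarke–Steingrímsson–Zeng [CSZ] for words.

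Kasraoui [Ka] showed that mak and mak′ are symmetrically distributed on $\mathcal{OP}_n^k$ for each set of block descents. His paper ends with a conjectured extension of a permutation theorem to ordered set partitions. As I recall it (I have not rechecked the wording), it says that $(\mathrm{bDes},\mathrm{mak}+\mathrm{bMaj})$ and $(\mathrm{bDes},\mathrm{mil}+\mathrm{bMaj})$ are equidistributed on $\mathcal{OP}_n^k$. I credit that formulation to him and know of no earlier proof.

**Multisets.** Wilson [Wi], Rhoades [Rh] and Chen–Fu [CF] found several statistics on $\mathcal{OP}(\alpha,k)$ that are equidistributed with ros up to a shift, including mil + bMaj. These results do not cover the statistics in (1). Their common generating function
$$C_{n,k}(x;q)=\sum_{|\alpha|=n}x^\alpha\sum_{\pi\in\mathcal{OP}(\alpha,k)}q^{\mathrm{ros}\,\pi}$$
equals $\Delta'_{e_{k-1}}e_n$ at $t=0$ [HRW, GHRY].

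### 1.3 New results

For a word $w$ of length $n$, let $\mathrm{Asc}(w)=\{i:w_i\le w_{i+1}\}$. Put
$$H_\ell(\alpha)=\sum_w q^{\sum_{i\in \mathrm{Asc}(w)}(n-i)},\tag{4}$$
summed over the rearrangements $w$ of $1^{\alpha_1}\cdots m^{\alpha_m}$ with $|\mathrm{Asc}(w)|=\ell-1$.

**Theorem 1.** *For $0\le d<k$,*
$$\sum_{\substack{\pi\in\mathcal{OP}(\alpha,k)\\ \mathrm{bDes}\,\pi=d}}q^{\mathrm{mak}+\mathrm{bMaj}}=q^{kd}\binom{n-k+d}{d}_qH_{k-d}(\alpha).\tag{5}$$
*The same formula holds with* mak′ *or* mil *in place of* mak. *Multiplying by $x^\alpha$ and summing over $|\alpha|=n$ gives the Schur positive function*
$$q^{kd}\binom{n-k+d}{d}_q\ \sum_Tq^{\mathrm{maj}\,T}s_{\mathrm{sh}(T)'}(x),$$
*where $T$ runs over the standard Young tableaux with $n$ cells and $k-d-1$ descents.*

The case of mil is essentially in [St, Wi] and is included for comparison.

Theorem 1 already strengthens the Kasraoui–Zeng theorem for set partitions. For $\pi\in\mathcal{OP}_n^k$, let $\mathrm{iDes}\,\pi$ be the set of $a$ such that the block of $a+1$ is weakly left of the block of $a$.

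**Corollary 2.** *The $d$-th summand of (3) is the distribution of* mak + bMaj *on the members of $\mathcal{OP}_n^k$ with $d$ block descents. Moreover,*
$$(\mathrm{iDes},\mathrm{bDes},\mathrm{mak}+\mathrm{bMaj})\quad\text{and}\quad(\mathrm{iDes},\mathrm{bDes},\mathrm{mil}+\mathrm{bMaj})$$
*are equidistributed on $\mathcal{OP}_n^k$.*

Here bDes cannot be replaced by the set of block descents. That would make mak and mil equidistributed, but on $\mathcal{OP}_4^3$ their distributions are $11q^3+14q^4+11q^5$ and $12(q^3+q^4+q^5)$.

The next theorem is the multiset form of Theorems 3.1–3.4 of [KZ].

**Theorem 3.**

(a) *The two triples in (1) are equidistributed on the members of $\mathcal{OP}(\alpha,k)$ of each type.*

(b) *Fix integers $0\le u_a\le\alpha_a$ with sum $k$, and put $r_a=u_1+\dots+u_{a-1}$. Summing over the partitions with these opener multiplicities,*
$$\sum_\pi p^{\mathrm{mak}+\mathrm{bMaj}}q^{\mathrm{cmajLSB}}=(pq)^{\binom k2}\frac{[k]_{p,q}!}{\prod_a[u_a]_{p,q}!}\prod_ae_{\alpha_a-u_a}(p^{r_a-1},p^{r_a-2}q,\dots,q^{r_a-1}).$$
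*The same holds for $(\mathrm{mak}+\mathrm{bInv},\mathrm{cinvLSB})$. For this pair one may also fix the opener word $\sigma$. The multinomial coefficient is then replaced by $p^{\mathrm{inv}\,\sigma}q^{\mathrm{coinv}\,\sigma}$, where $\mathrm{coinv}\,\sigma$ counts the pairs $i<j$ with $\sigma_i<\sigma_j$.*

(c) *The distribution of $(\mathrm{bDes},\mathrm{mak}+\mathrm{bMaj},\mathrm{mak}'+\mathrm{bMaj},\mathrm{cmajLSB})$ is unchanged if we reverse $\alpha$ and exchange* mak *with* mak′.

(d) *For each of the six statistics in (1),*
$$\sum_{|\alpha|=n}x^\alpha\sum_{\pi\in\mathcal{OP}(\alpha,k)}q^{\mathrm{stat}\,\pi}=q^{\binom k2}C_{n,k}(x;q).$$

For $\alpha=(1^n)$, summing (b) over $u$ gives (2).

All these results are derived from a theorem on interval orders, stated next. The proofs are not bijective, and they do not use the results of [KZ, FZ, Han, CSZ].

## 2. The theorem for interval orders

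Assign to each letter $a$ a real interval $[\lambda_a,\rho_a]$, with all $2m$ endpoints distinct and $\lambda_1<\dots<\lambda_m$. Write $a\prec b$ if $\rho_a<\lambda_b$. Every finite interval order arises in this way. Note that $a\prec b$ implies $a<b$.

In Sections 2–5, the blocks of $\pi\in\mathcal{OP}(\alpha,k)$ are required to be $\prec$-chains. A block inversion is now a pair $i<j$ with $\max B_j\prec\min B_i$, and bInv, bDes and bMaj are defined accordingly.

Keep the definition of ros, and count triples $(a,i,j)$ with $a\in B_i$ as follows.

| statistic | condition |
|---|---|
| lcs | $j<i$ and $\rho_{\max B_j}\le\rho_a$ |
| $\varepsilon_1$ | $j>i$ and $\lambda_a<\rho_{\max B_j}<\rho_a$ |
| $\varepsilon_2$ | $j<i$, $a\ne\min B_i$, and $\lambda_c<\lambda_a<\rho_c$ for some $c\in B_j$ |

Define $\mathrm{mak}=\mathrm{ros}+\mathrm{lcs}+\varepsilon_1+\varepsilon_2$. If the intervals are pairwise disjoint, then $\varepsilon_1=\varepsilon_2=0$ and all definitions agree with Section 1.

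Put
$$g_a=\sum_{c:\ \lambda_c<\lambda_a<\rho_c}\alpha_c,\qquad E_{b,g}(h)=\frac1{[b]!}\prod_{i=g}^{g+b-1}([h]-[i]),\qquad \chi(j)=\prod_aE_{\alpha_a,g_a}(j).$$
For $h\ge g$ we have $E_{b,g}(h)=q^{gb}e_b[h-g]$. Define $H_\ell$ by
$$\sum_\ell H_\ell z^\ell=(z;q)_{n+1}\sum_{j\ge0}\chi(j)z^j.\tag{6}$$

**Theorem 4.** *For every such system of intervals and every $\alpha$:*

(a) *Formula (5) holds, with $H_\ell$ defined by (6).*

(b) *The statistics* mak + bMaj *and* mak + bInv *are equidistributed on the partitions of each type.*

(c) *Let $\sigma$ be a word of length $k$ with $u_a\le\alpha_a$ copies of $a$, and put $r_a=u_1+\dots+u_{a-1}$. Summing over the partitions with opener word $\sigma$,*
$$\sum_\pi q^{\mathrm{mak}+\mathrm{bInv}}=q^{\binom k2+\mathrm{inv}\,\sigma}\prod_aE_{\alpha_a-u_a,\,g_a}(r_a).$$

For $\alpha=(1^m)$, the $H_\ell$ are the Garsia–Remmel $q$-hit numbers [GaRe] of the Ferrers board with column heights $a-1-g_a$, up to reindexing and a power of $q$. Other permutation statistics for these numbers appear in [Hag, LZ].

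## 3. Building partitions by a sweep

This section adapts the traces of [IKZ, KZ]. We combine them with the classical method of barred permutations, which is used for interval orders in [LZ].

### 3.1 The sweep and its scores

Move along the real line from left to right while maintaining a row of blocks, initially empty. Each block is *live* or *closed*. A block is *busy* if the current point lies inside the interval of one of its letters.

- At $\lambda_a$, append $a$ to some $b$ live blocks that are not busy. Also insert $u=\alpha_a-b$ new live blocks $\{a\}$ into the row.
- At $\rho_a$, close some $v$ of the $\alpha_a$ blocks containing $a$.

The sweeps that end with $k$ closed blocks and no live block correspond bijectively to $\mathcal{OP}(\alpha,k)$. Busy blocks are live. Just before $\lambda_a$ there are exactly $g_a$ busy blocks, since letters whose intervals share a point lie in different blocks.

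Assign scores as follows. In (S1) and (S2), "live" and "busy" refer to the blocks present just before $\lambda_a$. Put $N_a=\sum_{c:\,\rho_c>\rho_a}\alpha_c$.

- **(S1)** At $\lambda_a$, each copy of $a$ scores the number of live blocks to its right.
- **(S2)** Each appended copy also scores the number of busy blocks to its left.
- **(S3)** At $\rho_a$, each block being closed scores $N_a$ plus the number of blocks to its right that contain $a$.

**Lemma 5.** *The total score is $\mathrm{mak}\,\pi$.*

*Proof.* Let $X$ count the triples $(a,i,j)$ with $a\in B_i$, $j>i$ and $\max B_j\prec a$. The block $B_j$ is live just before $\lambda_a$ exactly when $\min B_j<a$ and $\max B_j\not\prec a$. So (S1) totals $\mathrm{ros}-X$. By definition, (S2) totals $\varepsilon_2$.

Closing $B_j$ scores the number of pairs $(a,i)$ with $a\in B_i$ such that either $\rho_a>\rho_{\max B_j}$, or $a=\max B_j$ and $i>j$. Summed over $j$, the pairs with $i>j$ give lcs, and those with $i<j$ give $X+\varepsilon_1$. ∎

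Suppose there are $h$ live blocks just before $\lambda_a$. An appended copy scores $g_a$ plus the number of live, non-busy blocks to its right. So, whatever the arrangement of the row,
$$\text{appending } b \text{ copies contributes } q^{g_ab}e_b[h-g_a]=E_{b,g_a}(h).\tag{7}$$
Similarly,
$$\text{closing } v \text{ blocks at }\rho_a\text{ contributes } q^{vN_a}e_v[\alpha_a].\tag{8}$$

For a type $(u,v)$ that occurs, the number of live blocks just before $\lambda_a$ is $h_a=\sum_{c<a}u_c-\sum_{c\prec a}v_c$. Put
$$W(u,v)=\prod_aE_{\alpha_a-u_a,g_a}(h_a)\,q^{v_aN_a}e_{v_a}[\alpha_a].$$

### 3.2 Block inversions

To add bInv to the score, let each new block also score the number of closed blocks to its right. It then scores the number of blocks to its right with a smaller opener. These scores add up to $\mathrm{inv}\,\sigma$, where $\sigma$ is the opener word. Since $\sigma$ determines all insertions, (7) and (8) give
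$$\sum_{\substack{\text{type }(u,v)\\ \text{opener word }\sigma}}q^{\mathrm{mak}+\mathrm{bInv}}=q^{\mathrm{inv}\,\sigma}W(u,v)\tag{9}$$
for every rearrangement $\sigma$ of $1^{u_1}\cdots m^{u_m}$.

### 3.3 Block descents

For $M\ge1$, an *$M$-barring* of $\pi$ places $M$ bars in the $k+1$ gaps before, between and after the blocks. There must be at least one bar in the last gap and at least one at each block descent. Each block receives an extra score equal to the number of bars to its right minus one.

Disregarding the last bar, a bar with $i$ blocks to its left contributes $i$. Hence
$$\sum_{M\ge1}t^{M-1}\sum_{M\text{-barrings of }\pi}q^{\text{total score}}=\frac{t^{\mathrm{bDes}\,\pi}q^{\mathrm{mak}\,\pi+\mathrm{bMaj}\,\pi}}{(t;q)_{k+1}}.\tag{10}$$

We build barred partitions by starting the sweep from a row of $M$ bars.

**Lemma 6.** *The result is an $M$-barring if and only if, at each $\lambda_a$, new blocks are inserted only in gaps immediately left of a bar or a live block. Several new blocks may use the same gap.*

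*Proof.* Nothing may be inserted after the last bar. Suppose a block is inserted at $\lambda_a$ immediately left of a closed block $B'$. Then $\max B'\prec a$. In the final row, $B'$ is immediately preceded by a block with opener $a'\ge a$, and $\max B'\prec a'$. This is a block descent without a bar.

Conversely, suppose that in the final row $B$ immediately precedes $B'$ and $\max B'\prec\min B$. Then $B$ was inserted immediately left of $B'$, which was already closed. ∎

With $h$ live blocks there are $M+h$ permitted gaps. From right to left, a new block in these gaps scores $0,1,\dots,M+h-1$, including its extra score. Choosing a multiset of $u$ gaps therefore contributes
$$\binom{M+h+u-1}{u}_q.\tag{11}$$
So the generating function of the $M$-barred partitions of type $(u,v)$ is
$$G_M(u,v)=W(u,v)\prod_a\binom{M+h_a+u_a-1}{u_a}_q.\tag{12}$$

Let $G_{M,k}$ be the sum of (12) over all types with $k$ blocks. The main task is to evaluate this sum.

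## 4. Diagonalizing the sweep

Fix $M\ge1$. Record a partial barred sweep by $q^{\text{score}}y^{\#\text{live}}z^{\#\text{closed}}$. Define operators, linear over $\mathbb Q(q)[z]$, by
$$\Theta y^h=[h]y^h,\qquad Ly^h=[h]y^h+[M+h]y^{h+1}.$$
Equivalently,
$$\begin{aligned}(1-q)(\Theta-[g])f&=q^gf(y)-f(qy),\\ (1-q)(L-[g])f&=(q^g+y)f(y)-(1+q^My)f(qy).\end{aligned}\tag{13}$$

**Lemma 7.** *For $A,g,h\ge0$,*
$$\frac1{[A]!}\prod_{i=g}^{g+A-1}(L-[i])\;y^h=\sum_{u+b=A}\binom{M+h+u-1}{u}_qE_{b,g}(h)\,y^{h+u}.$$

*Proof.* Denote the summand by $T_{u,b}$. Since $[h+u]-[g+u+b]=q^u([h]-[g+b])$, we have
$$(L-[g+u+b])\,T_{u,b}=q^u[b+1]\,T_{u,b+1}+[u+1]\,T_{u+1,b}.$$
Sum over $u+b=A$. Each $T_{u,b}$ with $u+b=A+1$ receives the coefficient $q^u[b]+[u]=[A+1]$. The lemma follows by induction on $A$. ∎

By (7), (11) and Lemma 7, the event $\lambda_a$ acts as
$$\frac1{[\alpha_a]!}\prod_{i=g_a}^{g_a+\alpha_a-1}(L-[i]).$$
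By (8), the event $\rho_a$ acts as multiplication by
$$\prod_{i=0}^{\alpha_a-1}\bigl(1+zq^{N_a+i}/y\bigr).$$

Call the individual factors *up moves* and *down moves*, respectively. Apply the first kind in increasing order of $i$ and the second kind in decreasing order. Apart from the scalar $1/\prod_a[\alpha_a]!$, the sweep consists of $n$ up moves and $n$ down moves. After $s$ up moves and $\tau$ down moves we have $s\ge\tau$, and:

- if the next move is up, it is $L-[s-\tau]$;
- if the next move is down, it is multiplication by $1+zq^{n-1-\tau}/y$.

Applying the whole sweep to $1$ and then setting $y=0$ gives $\sum_kG_{M,k}z^k$.

For $0\le g=s-\tau\le j$, define
$$P_j^{s,\tau}=y^g\prod_{i=0}^{j-g-1}(y+zq^{n-\tau+i}),\qquad D_j=\prod_{i=-j}^{M-1}(1+q^iy).$$

**Lemma 8.** *For $0\le g=s-\tau\le j$,*
$$(1+zq^{n-1-\tau}/y)\,P_j^{s,\tau}=P_j^{s,\tau+1}\qquad(\text{if }g\ge1),\tag{14}$$
$$(L-[g])\frac{P_j^{s,\tau}}{D_j}=([j]-[g])(1-zq^{n-1-s})\frac{P_j^{s+1,\tau}}{D_j},\tag{15}$$
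$$(\Theta-[g])P_j^{s,\tau}=([j]-[g])P_j^{s+1,\tau}.\tag{16}$$
*For $g=j$, the right sides of (15) and (16) mean zero.*

*Proof.* Equation (14) is immediate. For the others, note that
$$\frac{1+q^My}{D_j(qy)}=\frac{1+q^{-j}y}{D_j(y)}.$$
Write $P=P_j^{s,\tau}$. If $g=j$, then $P=y^j$, and both left sides vanish by (13).

Suppose $g<j$. Put $\zeta=zq^{n-\tau}$ and $Q=y^g\prod_{i=0}^{j-g-2}(y+\zeta q^i)$. Then
$$P(y)=Q\cdot(y+\zeta q^{j-g-1}),\qquad P(qy)=q^jQ\cdot(y+\zeta/q),\qquad P_j^{s+1,\tau}=yQ.$$
Thus $q^gP(y)-P(qy)=(q^g-q^j)yQ$, which is (16).

By (13), the left side of (15) multiplied by $(1-q)D_j$ is
$$Q\cdot\Bigl((q^g+y)(y+\zeta q^{j-g-1})-(q^j+y)(y+\zeta/q)\Bigr)=(q^g-q^j)(1-\zeta q^{-g-1})\,yQ.$$
Since $\zeta q^{-g-1}=zq^{n-1-s}$, this is (15). ∎

We now expand the initial state in these functions. The required identity is a form of the $q$-Gauss sum, and we prove it directly.

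**Lemma 9.** *Let $c_{M,j}=(q^M;q)_j/(q;q)_j$. For every $M\ge0$, in $\mathbb Q(q)[[y,\zeta]]$,*
$$S_M:=\sum_{j\ge0}c_{M,j}\frac{\prod_{i=0}^{j-1}(\zeta+q^{-i}y)}{\prod_{i=-j}^{M-1}(1+q^iy)}=\frac1{(\zeta;q)_M}.$$

*Proof.* Clearly $S_0=1$. Put $c_{M+1,-1}=0$ and
$$\psi_j=\frac{\prod_{i=0}^{j-1}(\zeta+q^{-i}y)}{\prod_{i=-j}^{M}(1+q^iy)},\qquad R_j=q^Mc_{M+1,j-1}(1+q^{-j}y)\psi_j.$$
Then $R_0=0$ and $R_{j+1}=q^Mc_{M+1,j}(\zeta+q^{-j}y)\psi_j$. The two $q$-Pascal rules
$$c_{M+1,j}=c_{M,j}+q^Mc_{M+1,j-1}=q^jc_{M,j}+c_{M+1,j-1}$$
give
$$(1-q^M\zeta)\,c_{M+1,j}\psi_j-c_{M,j}(1+q^My)\psi_j=R_j-R_{j+1}.$$
Every monomial of $R_j$ has total degree at least $j$. Summing over $j$ therefore gives $(1-q^M\zeta)S_{M+1}=S_M$. ∎

**Proposition 10.** *For $M\ge1$,*
$$\sum_kG_{M,k}z^k=(z;q)_{n+M}\sum_{j\ge0}\binom{M+j-1}{j}_q\chi(j)z^j.\tag{17}$$

*Proof.* Lemma 9 with $\zeta=zq^n$ says that
$$1=(zq^n;q)_M\sum_{j\ge0}q^{-\binom j2}\binom{M+j-1}{j}_q\frac{P_j^{0,0}}{D_j}.$$
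Every monomial of the $j$-th term has total degree at least $j$ in $y,z$, and no move lowers total degree. So we may apply the sweep term by term.

By (14) and (15), the sweep sends $P_j^{0,0}/D_j$ to $\chi(j)\,(z;q)_n\,P_j^{n,n}/D_j$. This remains true if $s-\tau$ exceeds $j$ at some stage: the up move from $j$ to $j+1$ kills the term, and $\chi(j)$ contains the factor $[j]-[j]=0$.

At $y=0$ we have $P_j^{n,n}/D_j=q^{\binom j2}z^j$, and (17) follows. ∎

## 5. Proof of Theorem 4

**(a)** Taking $M=1$ in (17) gives $H_\ell=G_{1,\ell}$. In particular $H_\ell=0$ unless $1\le\ell\le n$. By (6),
$$\chi(j)=\sum_{\ell\le j}H_\ell\binom{n+j-\ell}{n}_q.$$
Substitute this into (17). The coefficient of $H_\ell$ is
$$z^\ell\binom{M+\ell-1}{\ell}_q(z;q)_{n+M}\ {}_2\phi_1(q^{M+\ell},q^{n+1};q^{\ell+1};z),\tag{18}$$
where ${}_2\phi_1(a,b;c;z)=\sum_{i\ge0}\frac{(a;q)_i(b;q)_i}{(q;q)_i(c;q)_i}z^i$.

Heine's $q$-Euler transformation [GaRa, (III.3)] states that
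$${}_2\phi_1(a,b;c;z)=\frac{(abz/c;q)_\infty}{(z;q)_\infty}\,{}_2\phi_1(c/a,c/b;c;abz/c).$$
It turns (18) into
$$z^\ell\binom{M+\ell-1}{\ell}_q{}_2\phi_1(q^{1-M},q^{\ell-n};q^{\ell+1};q^{M+n}z)=\sum_{d\ge0}q^{d(\ell+d)}\binom{n-\ell}{d}_q\binom{M+\ell-1}{\ell+d}_qz^{\ell+d}.$$
The last equality uses $(q^{-N};q)_d=(-1)^dq^{\binom d2-Nd}(q;q)_d\binom Nd_q$.

The coefficient of $z^k$ in (17) is therefore
$$G_{M,k}=\sum_{d=0}^{k-1}q^{kd}\binom{n-k+d}{d}_qH_{k-d}\binom{M-1-d+k}{k}_q.$$
The last factor is the coefficient of $t^{M-1}$ in $t^d/(t;q)_{k+1}$. Multiply by $t^{M-1}$, sum over $M\ge1$, and compare with (10). This gives
$$\sum_{\pi\in\mathcal{OP}(\alpha,k)}t^{\mathrm{bDes}}q^{\mathrm{mak}+\mathrm{bMaj}}=\sum_{d=0}^{k-1}t^dq^{kd}\binom{n-k+d}{d}_qH_{k-d}.$$

**(b)** By (10),
$$G_M(u,v)=\sum_{\text{type }(u,v)}q^{\mathrm{mak}+\mathrm{bMaj}}\binom{M-1-\mathrm{bDes}+k}{k}_q.$$
Let $M\to\infty$ in $\mathbb Q[[q]]$ and use (12). We obtain
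$$\sum_{\text{type }(u,v)}q^{\mathrm{mak}+\mathrm{bMaj}}=\frac{[k]!}{\prod_a[u_a]!}\,W(u,v).$$
Summing (9) over $\sigma$ gives the same expression, by MacMahon's formula $\sum_\sigma q^{\mathrm{inv}\,\sigma}=[k]!/\prod_a[u_a]!$.

**(c)** Fix $\sigma$, use the sweep of §3.2, and factor out $q^{\mathrm{inv}\,\sigma}$. The events $\rho_a$ act by down moves as before. With $b=\alpha_a-u_a$, the event $\lambda_a$ sends $y^h$ to $E_{b,g_a}(h)y^{h+u_a}$. It therefore acts as
$$\frac{y^{u_a}}{[b]!}\prod_{i=g_a}^{g_a+b-1}(\Theta-[i]).$$

Start from $1=P_0^{0,0}$, and use (14), (16) and $yP_j^{s,\tau}=P_{j+1}^{s+1,\tau}$. By induction, the state just before $\lambda_a$ is zero or a multiple of $P_{r_a}^{s,\tau}$, where $s$ and $\tau$ count the copies of letters whose intervals have begun and ended, so that $s-\tau=g_a$. The event $\lambda_a$ sends this polynomial to
$$E_{b,g_a}(r_a)\,P_{r_a+u_a}^{s+\alpha_a,\tau},$$
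read as zero if the scalar vanishes.

The final state is thus $\prod_aE_{\alpha_a-u_a,g_a}(r_a)\cdot P_k^{n,n}$. At $y=0$ we have $P_k^{n,n}=q^{\binom k2}z^k$, which proves (c). ∎

## 6. Proofs of the results in Section 1

From now on the intervals are disjoint. Then $g_a=0$, $N_a=\alpha_{a+1}+\dots+\alpha_m$, and $\chi(j)=\prod_ae_{\alpha_a}[j]$.

### Proof of Theorem 3(a)

Put $U=\sum_au_aN_a$ and $V=\sum_av_a(\alpha_1+\dots+\alpha_{a-1})$. Among the triples $(a,i,j)$ with $a\in B_i$ and $j\ne i$, the statistic mak + lsb counts those with $\min B_j<a$, and mak′ + lsb counts those with $\max B_j>a$. Hence
$$\mathrm{mak}+\mathrm{lsb}=U-(n-k),\qquad\mathrm{mak}'+\mathrm{lsb}=V-(n-k).$$
With $Y=\mathrm{bMaj}-\mathrm{lsb}$ or $Y=\mathrm{bInv}-\mathrm{lsb}$, the corresponding triple in (1) is
$$\bigl(U-n+k+Y,\ \ V-n+k+Y,\ \ k(k-1)-Y\bigr).\tag{19}$$
Since $U$ and $V$ depend only on the type, the claim follows from Theorem 4(b). ∎

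### Proof of Theorem 3(b)

Fix $\sigma$ and take the bInv version. By (19), the left side is homogeneous in $p,q$ of degree
$$k(k-1)+U-(n-k)=k(k-1)+\sum_a\bigl(u_ar_a+(\alpha_a-u_a)(r_a-1)\bigr).$$
The right side is homogeneous of the same degree, because $\mathrm{inv}\,\sigma+\mathrm{coinv}\,\sigma=\sum_au_ar_a$. The two sides agree at $q=1$ by Theorem 4(c), so they are equal. Summing over $\sigma$ and applying (a) gives the remaining assertions. ∎

### Proof of Theorem 3(c)

Complementing letters, $a\mapsto m+1-a$, shows that the type $(u,v)$ occurs for $\alpha$ exactly when $(v^{\rm rev},u^{\rm rev})$ occurs for $\alpha^{\rm rev}$. This operation exchanges $U$ and $V$. By (19), it suffices to show that it preserves the distribution of $(\mathrm{bDes},\mathrm{mak}+\mathrm{bMaj}-U)$. By (10), it suffices to show that it preserves $q^{-U}G_M(u,v)$ for every $M$.

Put $h_{m+1}=0$ and $K_a=h_a+u_a=h_{a+1}+v_a$. We have
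$$\sum_a(u_a-v_a)N_a=\sum_a\alpha_ah_a,\qquad\binom{\alpha_a-u_a}2=\binom{\alpha_a}2-\alpha_au_a+\binom{u_a}2+u_a.$$
Substituting into (12) gives
$$q^{-U}G_M(u,v)=q^k\prod_aq^{\binom{\alpha_a}2-\alpha_aK_a}\,e_{u_a}[\alpha_a]\,e_{v_a}[\alpha_a]\,\frac{[M+K_a-1]!}{[\alpha_a]!\,[K_a-\alpha_a]!}\cdot\frac{[h_a]!}{[M+h_a-1]!}.$$
The operation reverses $(K_1,\dots,K_m)$ and $(h_1,\dots,h_{m+1})$, and $h_1=h_{m+1}=0$. So this product is unchanged. ∎

### Proof of Theorem 1

We first check that (4) and (6) agree. The product $\prod_ae_{\alpha_a}[j]$ enumerates the sets of $n$ pairs $(c,a)$ with $0\le c<j$ in which each $a$ occurs $\alpha_a$ times, weighted by $q^{\sum c}$. Sort the pairs by increasing $c$, and then by decreasing $a$. This produces a word $w$ and a sequence $0\le c_1\le\dots\le c_n<j$ that is strict at the positions in $\mathrm{Asc}(w)$. Summing over the successive differences gives
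$$\sum_j\chi(j)z^j=\frac{\sum_wz^{1+|\mathrm{Asc}(w)|}q^{\sum_{i\in\mathrm{Asc}(w)}(n-i)}}{(z;q)_{n+1}}.$$

So (5) follows from Theorem 4(a). By (6), its right side is symmetric in $\alpha$. Theorem 3(c) then gives (5) for mak′.

For mil, write each block in decreasing order and concatenate the blocks to get a word $w$. The partition is recovered by cutting $w$ at every position in $\mathrm{Asc}(w)$ and at $d=\mathrm{bDes}\,\pi$ of its descents. This leaves $n-k$ descents uncut, and $|\mathrm{Asc}(w)|=k-d-1$.

A cut at position $i$ contributes $n-i$ to mil. If it is at a descent, it also contributes to bMaj the amount $i$ minus the number of uncut descents to its left. Its total contribution is then $k$ plus the number of uncut descents to its right. Summing over the choices of $d$ descents gives $q^{kd}\binom{n-k+d}d_q$. This proves (5) for mil.

Finally, the dual Cauchy identity gives
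$$\sum_{|\alpha|=n}x^\alpha\prod_ae_{\alpha_a}[j]=\sum_{\mu\vdash n}s_{\mu'}(x)\,s_\mu(1,q,\dots,q^{j-1}).$$
By [Sta, Proposition 7.19.12],
$$(z;q)_{n+1}\sum_js_\mu(1,q,\dots,q^{j-1})z^j=\sum_{T\in\mathrm{SYT}(\mu)}z^{1+\mathrm{des}\,T}q^{\mathrm{maj}\,T}.$$
Together with (6), these give the Schur expansion. ∎

### Proof of Theorem 3(d)

Fix the opener word $\sigma$. The openers contribute $\mathrm{inv}\,\sigma$ to ros. The other $\alpha_a-u_a$ copies of $a$ lie in distinct blocks among the $r_a$ blocks with a smaller opener, and contribute the factor $e_{\alpha_a-u_a}[r_a]$.

Sum over $\sigma$ and compare with the formula in Theorem 3(b), which is symmetric in $p$ and $q$. This proves the claim for the four statistics not involving mak′. The other two follow from Theorem 1 and Theorem 3(a). ∎

### Proof of Corollary 2

Reversing permutations in (4) gives $H_\ell(1^n)=A_q(n,\ell-1)$. This proves the first assertion.

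For the second, let $\alpha$ be a composition of $n$. Standardize $\pi\in\mathcal{OP}(\alpha,k)$ by numbering the copies of $1$ from left to right, then the copies of $2$, and so on. This is a bijection onto
$$\bigl\{\pi\in\mathcal{OP}_n^k:\ \mathrm{iDes}\,\pi\subseteq\{\alpha_1,\alpha_1+\alpha_2,\dots\}\bigr\}.$$
Of two equal letters, the left one receives the smaller number. So standardization preserves ros, lcs, mil and the set of block descents. Apply Theorem 1 to every $\alpha$ and use inclusion–exclusion. ∎
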